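\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\MSO}{\ensuremath{\mathrm{MSO}}}
\newcommand{\inc}{\mathrm{inc}}
\newcommand{\dec}{\mathrm{dec}}
\newcommand{\reset}{\mathrm{reset}}
\newcommand{\free}{\mathit{free}}
\newcommand{\used}{\mathit{used}}
\newcommand{\Zero}{\mathrm{Zero}}
\newcommand{\Inc}{\mathrm{Inc}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\str}{\mathrm{star}}
\newcommand{\ret}{\mathrm{ret}}
\newcommand{\stars}{\mathrm{stars}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\tm}[1]{\mathsf{#1}}
\newcommand{\qin}{q_{\mathrm{in}}}

\title{Safety of Collapsible Pushdown Trees is Undecidable at Level 2}
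\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We show that it is undecidable whether the tree generated by a collapsible
pushdown system of level $2$ can also be generated without collapse.
Equivalently, it is undecidable whether a recursion scheme of order $2$
generates the same tree as some safe scheme. No algorithm even separates the
trees of level $2$ that are generated by ordinary pushdown systems from those
that lie outside the whole Caucal hierarchy. The same method shows, for all
$1\le m<n$, that it is undecidable whether a tree of level $n$ has level $m$,
with or without collapse.
\end{abstract}

\section{Introduction}

Higher-order pushdown automata go back to Maslov \cite{Maslov}. As generators
of trees they have the same power as \emph{safe} recursion schemes \cite{KNU},
and their trees are those of the Caucal hierarchy \cite{Caucal,CW}. Hague et
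al.\ \cite{HMOS} added the collapse operation and obtained a machine model for
all recursion schemes. Parys \cite{Parys} proved that this is a proper
extension: some collapsible pushdown tree of level $2$ belongs to no level of
the Caucal hierarchy. Moreover, each further level yields new trees \cite{KP}.

Level $2$ has good algorithmic properties. As on every level, its trees have
decidable monadic second-order theories \cite{Ong}. Kartzow \cite{Kartzow}
showed that its configuration graphs are tree-automatic, so that first-order
logic with reachability is decidable on them. On level $3$, even first-order
logic is undecidable \cite{Broadbent}. However, these results do not tell us
where a \emph{given} tree lies in the two hierarchies. Does it need the collapse
operation? Does it need the second level at all?

For level $1$ the corresponding question is classical. One can decide whether a
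deterministic pushdown automaton is equivalent to a finite automaton
\cite{Stearns,Valiant}, and also whether two such automata are equivalent
\cite{Senizergues}. For higher levels, the closest results that we know are the
following. Broadbent and G\"oller \cite{BG} proved that bisimilarity of
nondeterministic systems of level $2$ is undecidable. They also proved that it
is undecidable whether \emph{some reachable configuration} of a deterministic
higher-order system is bisimilar to a system of lower level. This is a search
over infinitely many configurations, whereas our questions concern the single
tree generated from the initial one. Recently, Xiao and Sun \cite{XS} showed
that equality of the generated trees is undecidable at level $4$.

In this paper we prove that both questions are undecidable, already at level
$2$. From a counter machine we compute a collapsible pushdown system of level
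$2$. If the machine rejects, then the tree of this system is generated by an
ordinary pushdown system. If the machine accepts, then the tree lies outside
the Caucal hierarchy (Theorem~\ref{thm:main}). Hence membership is undecidable
for \emph{every} class of trees between these two extremes. The level is optimal
because collapse adds nothing at level $1$. We also show that, for every
$n\ge2$, it is undecidable whether a tree of level $n$ has level $n-1$, even if
the given system does not use collapse (Theorem~\ref{thm:level}).

A scheme cannot check the run of a counter machine, since its tree has a
decidable monadic theory. Instead, we encode each run in two subtrees that
coincide exactly if the run contains an error. After an error, all information
that is expressed by a choice between these two subtrees disappears. The idea
of letting erroneous runs of a reset counter system degenerate was used by
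Benedikt et al.\ \cite{BDSW} for polynomial automata. Our simulation with a
budget of tokens is a variant of the standard one for reset nets and lossy
counter machines \cite{DFS,Mayr}. Collapse causes an additional difficulty: an
unsafe scheme stores trees in closures, and these trees stay visible after an
error. We solve this problem by a self-similar tree that absorbs all updates
made after an error.

Section~\ref{sec:prelim} collects the known results that we use, and
Section~\ref{sec:reset} introduces reset systems. We encode their paths in trees
in Section~\ref{sec:encoding}. Section~\ref{sec:main} contains the two
reductions, and the last section lists open questions.

\section{Preliminaries}\label{sec:prelim}

We write \MSO{} for monadic second-order logic. We set $\exp_0(k)=k$ and
$\exp_{i+1}(k)=2^{\exp_i(k)}$. A \emph{tree} is a finite or infinite term over a
finite ranked alphabet of \emph{terminals}. Its nodes are identified with their
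\emph{addresses}, which are words over the positive integers: $pi$ is the $i$-th
child of $p$.

Types are built from the ground type $o$, which has order $0$. The order of
$\sigma\to\tau$ is the maximum of the order of $\tau$ and the order of $\sigma$
plus one. A \emph{recursion scheme} consists of finitely many typed
nonterminals, a closed start term of type $o$, and one rule
$F\,x_1\cdots x_k\to t$ for each nonterminal $F$. Here $t$ is an applicative term
of type $o$ over the terminals, the nonterminals and the parameters $x_i$. The
scheme generates the limit of the rewriting of its start term. Its \emph{order}
is the maximal order of a nonterminal. It is \emph{safe} if parameters are
always listed in non-increasing order, and no subterm of order $k$ in argument
position contains a parameter of order less than $k$.

A tree has \emph{level $n$} if it is generated by a scheme of order at most $n$.
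It is \emph{algebraic} if it has level $1$, and \emph{safe} if it is generated by
a safe scheme of some order. We use the usual fixed-point semantics of schemes.
Thus terms of type $o$ denote trees, nonterminals denote functions, and the
rules hold as equations.

\begin{lemma}\label{lem:guarded}
Consider a scheme of order $1$ in which every right-hand side starts with a
terminal. Assign to its nonterminals functions on trees that satisfy the rules.
Then every closed ground term generates its value under this assignment.
\end{lemma}
\begin{proof}
Rewriting preserves the value of a term. After at most one step, a term starts
with a terminal. Hence, by induction, the value and the generated tree agree up
to every depth.
\end{proof}

The next theorem allows us to work with schemes instead of pushdown systems.

\begin{theorem}[\cite{HMOS,KNU,Caucal,CW}]\label{thm:equi}
Schemes of order $n$ and deterministic collapsible pushdown systems of level $n$
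generate the same trees. So do safe schemes of order $n$ and deterministic
pushdown systems of level $n$ without collapse. All translations are effective.
A tree is safe if and only if it belongs to the Caucal hierarchy. This hierarchy
is closed under \MSO{} interpretations and unfoldings.
\end{theorem}

For $\omega\in\{[,],\star\}^*$, let $\stars(\omega)$ be the number of stars in
front of the last opening bracket of $\omega$ that is not closed. We set
$\stars(\omega)=0$ if there is no such bracket, or if some prefix of $\omega$ has
more closing than opening brackets. Let
\[
  U=\{\omega\,\sharp^{\stars(\omega)+1}:\omega\in\{[,],\star\}^*\}.
\]

\begin{theorem}[\cite{Parys}]\label{thm:parys}
No deterministic higher-order pushdown automaton without collapse accepts $U$.
\end{theorem}

Finally, we need a bound on finite subtrees. For a set $X$ of nodes of a tree
$T$, let $T_X$ result from $T$ by replacing the subtrees rooted at the minimal
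elements of $X$ by a new leaf.

\begin{theorem}[\cite{BCOS,KP}]\label{thm:growth}
Let $T$ have level $m\ge1$ and let $X$ be \MSO{} definable in $T$. There is a
constant $C$ such that every finite subtree of $T_X$ whose root has depth $k$ has
height less than $\exp_{m-1}((k+1)C)$.
\end{theorem}

Indeed, by logical reflection \cite{BCOS}, the tree $T$ with $X$ marked has level
$m$. A system that generates it can stop at marked nodes, so $T_X$ has level $m$.
The bound is then the pumping lemma of \cite{KP}.

\section{Definition of Reset Systems}\label{sec:reset}

\subsection{Paths and Ledgers}

Our counter systems have two phases. It will be important to count increments
and decrements separately.

\begin{definition}
A \emph{reset system} consists of a finite set $\Gamma$ of counters, a finite set
of states $Q=Q_1\uplus Q_2$, an initial state $\qin\in Q_1$, and a finite set of
transitions. Each transition has a source, a target and an operation. The
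operation is $\mathrm{nop}$, $\inc_c$, $\dec_c$ or $\reset_c$ for some
$c\in\Gamma$. No transition leads from $Q_2$ to $Q_1$. We write $\Delta_q$ for the
list of transitions with source $q$, and $q_\delta$ for the target of $\delta$.

A \emph{ledger} is a tuple $\nu=(i_c,d_c)_{c\in\Gamma}$ of natural numbers. The
ledger $\nu^\delta$ results from $\nu$ as follows: $\inc_c$ adds one to $i_c$,
$\dec_c$ adds one to $d_c$, and $\reset_c$ sets both numbers to $0$. A transition
is \emph{enabled} in $\nu$ unless its operation is $\dec_c$ and $i_c=d_c$.
\end{definition}

A \emph{path} is any finite sequence $w$ of consecutive transitions that starts
in $\qin$. Its ledger $\nu(w)$ is obtained by applying these transitions to the
zero ledger. Its \emph{depth} is the number of its transitions with source in
$Q_2$. The path is \emph{valid} if each transition is enabled when it is applied.
On a valid path we always have $i_c\ge d_c$, and we call $i_c-d_c$ the
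\emph{value} of $c$.

\begin{definition}
A reset system is \emph{tame} if the depths and the ledger entries of its valid
paths are bounded. It is \emph{wild} if it has a valid path $uv$ such that
\begin{enumerate}
\item $u$ has depth $0$ and ends in $Q_2$,
\item $v$ contains a decrement, and
\item $u$ and $uv$ end in the same state and have the same ledger.
\end{enumerate}
\end{definition}

A tame system may have infinitely many valid paths, because the depth ignores
the first phase.

\subsection{Simulation of Counter Machines}

We consider deterministic machines with two counters $c_1,c_2$, both initially
$0$. An instruction is an increment, a test for zero that decrements the counter
if it is positive, or one of the halting instructions \emph{accept} and
\emph{reject}. We assume that the first instruction is not halting. Since these
machines simulate Turing machines \cite{Minsky}, no decidable set contains all
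accepting machines and no rejecting one.

\begin{lemma}\label{lem:machine}
From a two-counter machine $M$ one can compute a reset system that is tame if
$M$ rejects and wild if $M$ accepts.
\end{lemma}
\begin{proof}
The counters are $c_1,c_2,\free,\used$. We regard their values as numbers of
tokens. The system works in \emph{rounds}. A round begins in a dedicated state
and consists of a simulation followed by a clean-up.

The \emph{simulation} starts at the first instruction of $M$. An increment of
$c_j$ is simulated by $\dec_\free;\inc_{c_j}$. For a test of $c_j$, the system
chooses between the following sequences and continues in the corresponding
branch of $M$:
\begin{align*}
 \text{zero branch:}\quad&\dec_\free;\ \reset_{c_j};\ \inc_\used,\\
 \text{positive branch:}\quad&\dec_\free;\ \dec_{c_j};\ \inc_\used;\ \inc_\used.
\end{align*}
The \emph{clean-up} first treats $c=c_1,c_2,\free$ in turn: it repeats
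$\dec_c;\inc_\used$ any number of times and then performs $\reset_c$. Afterwards
it repeats $\dec_\used;\inc_\free$ any number of times and performs $\reset_\used$.

In $Q_1$, the simulation can only end by a \emph{timeout}. This is the operation
$\reset_\free$, and it is available at every non-halting instruction. The
clean-up is then followed by one additional $\inc_\free$. Between two rounds, the
system may move to the beginning of a round in $Q_2$. In $Q_2$, the simulation
can only end by reaching \emph{accept}, and no token is added after the clean-up.

Consider valid paths. At the beginning of a round, the ledger of $\free$ is
$(k,0)$ for some $k$, and all other entries are $0$. Apart from the added token,
the number of tokens at the end of a round differs from $k$ only by the tokens
destroyed in resets. Call a round \emph{lossless} if it resets no positive
counter. A lossless round simulates $M$ correctly.

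Assume that $M$ halts after exactly $h$ steps. We claim that $k\le h$ in every
round. Initially $k=0$. A lossless round in $Q_1$ times out after exactly $k$
steps at a non-halting instruction. So $k<h$, and the next round has $k+1\le h$
tokens. No other round increases $k$, which proves the claim.

A round simulates at most $k$ steps. Each token enters $c_1$ or $c_2$ at most
once, enters $\used$ at most once, and returns to $\free$ at most once. Hence all
ledger entries are at most $h+1$, and the lengths of all complete and incomplete
rounds are bounded in terms of $h$. If $M$ rejects, then every complete round in
$Q_2$ loses a token. There are at most $h$ such rounds, so the system is tame.

If $M$ accepts, let $u$ consist of $h$ lossless rounds in $Q_1$, with
$k=0,\dots,h-1$, and the move to $Q_2$. Let $v$ be a lossless round in $Q_2$ with
$k=h$. These paths show that the system is wild.
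\end{proof}

\section{Encoding of Paths in Trees}\label{sec:encoding}

Fix a reset system. We assign two trees to every path, and these are equal if
and only if the path is not valid. We use a binary terminal $\tm l$ and two
leaves $\tm a,\tm b$. For trees $y,y'$ define the infinite lists
\[
  \Lambda_0(y,y')=\tm l\,y'\,\Lambda_0(y,y'),\qquad
  \Lambda_{k+1}(y,y')=\tm l\,y\,\Lambda_k(y,y').
\]
The entry of $\Lambda_k(y,y')$ at the address $2^i1$ is $y$ for $i<k$ and $y'$ for
$i\ge k$. In particular, $\Lambda_k(y,y)$ does not depend on $k$.

\begin{definition}
For a ledger $\nu=(i_c,d_c)_c$ and a transition $\delta$, let
\[
 (y,y')^{\nu,\delta}=
 \begin{cases}
  \big(\Lambda_{i_c}(y,y'),\,\Lambda_{d_c}(y,y')\big)
      &\text{if $\delta$ performs $\dec_c$,}\\
  (y,y')&\text{if $\delta$ is not a decrement.}
 \end{cases}
\]
The \emph{encoding} $(Y_w,Y'_w)$ of a path $w$ is given by
$(Y_\varepsilon,Y'_\varepsilon)=(\tm a,\tm b)$ and
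$(Y_{w\delta},Y'_{w\delta})=(Y_w,Y'_w)^{\nu(w),\delta}$.
\end{definition}

We write $y^\delta$ for $\Lambda_0(y,y)$ if $\delta$ is a decrement, and for $y$
otherwise. For a valid path $w$ we define an address $\pi(w)$. Let
$\pi(\varepsilon)=\varepsilon$. If $\delta$ performs $\dec_c$, let
$\pi(w\delta)=2^{d_c}1\,\pi(w)$, where $d_c$ is taken from $\nu(w)$. Otherwise let
$\pi(w\delta)=\pi(w)$.

\begin{lemma}\label{lem:flags}
\leavevmode
\begin{enumerate}
\item If $\delta$ is not enabled in $\nu$, then the two components of
  $(y,y')^{\nu,\delta}$ are equal.
\item We have $(y,y)^{\nu,\delta}=(y^\delta,y^\delta)$ for every ledger $\nu$.
\item If $w$ is valid, then $Y_w$ has the leaf $\tm a$ and $Y'_w$ has the leaf
  $\tm b$ at $\pi(w)$. In the address of every leaf of these trees, the number of
  letters $1$ is the number of decrements in $w$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first two claims are immediate. The third follows by induction on $w$. At a
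decrement on a valid path we have $d_c<i_c$. So the entry at $2^{d_c}1$ is $y$ in
$\Lambda_{i_c}(y,y')$ and $y'$ in $\Lambda_{d_c}(y,y')$. Each decrement adds
exactly one letter $1$ to the addresses of all leaves.
\end{proof}

In general, no fixed \MSO{} formula distinguishes $Y_w$ from $Y'_w$. Along a
periodic path, however, this is possible. Assume that $u,v$ witness that the
system is wild. Write $vvv\cdots=\delta_1\delta_2\cdots$ and
$w_j=u\delta_1\cdots\delta_j$. All paths $w_j$ are valid.

\begin{lemma}\label{lem:periodic}
The language $\Pi=\{\pi(w_j):j\ge0\}$ is regular. For every $j$, the tree
$Y'_{w_j}$ has a leaf $\tm b$ at an address in $\Pi$, and $Y_{w_j}$ has no such leaf.
\end{lemma}
\begin{proof}
All paths $uv^k$ have the same ledger. Thus, for each prefix $v'$ of $v$, there is
a word $\rho(v')$ with $\pi(uv^kv')=\rho(v')\rho(v)^k\pi(u)$ for all $k$. This shows
that $\Pi$ is regular. If $\pi(w_i)$ is the address of a leaf of $Y_{w_j}$ or
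$Y'_{w_j}$, then $w_i$ and $w_j$ contain equally many decrements. One is a prefix
of the other, whence $\pi(w_i)=\pi(w_j)$. Now apply Lemma~\ref{lem:flags}(3).
\end{proof}

A scheme of order $2$ can maintain the encoding. The rules
\[
  \Zero\,y\,y'\to\tm l\,y'\,(\Zero\,y\,y'),\qquad
  \Inc\,\varphi\,y\,y'\to\tm l\,y\,(\varphi\,y\,y')
\]
ensure that the $k$-fold application of $\Inc$ to $\Zero$ denotes $\Lambda_k$. A
\emph{status} is a tuple of parameters
\[
  \s=\big((\varphi_c,\psi_c)_{c\in\Gamma},\,y,\,y'\big),
\]
where $\varphi_c,\psi_c$ have type $o\to o\to o$ and $y,y'$ have type $o$. The tuple
of terms $\s^\delta$ is obtained from $\s$ as follows.
\begin{itemize}
\item For $\inc_c$, replace $\varphi_c$ by $\Inc\,\varphi_c$.
\item For $\reset_c$, replace $\varphi_c$ and $\psi_c$ by $\Zero$.
\item For $\dec_c$, simultaneously replace $\psi_c,y,y'$ by $\Inc\,\psi_c$,
  $\varphi_c\,y\,y'$ and $\psi_c\,y\,y'$.
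\end{itemize}
If $\varphi_c=\Lambda_{i_c}$ and $\psi_c=\Lambda_{d_c}$ for a ledger $\nu$, we write
$\s=(\nu,y,y')$. In this case $\s^\delta=(\nu^\delta,(y,y')^{\nu,\delta})$. The
\emph{status of a path} $w$ is $\s_w=(\nu(w),Y_w,Y'_w)$. In particular,
$\s_\varepsilon$ is denoted by the terms $\Zero,\dots,\Zero,\tm a,\tm b$.

\begin{remark}\label{rem:bounded}
For each fixed $k$, the function $\Lambda_k$ is defined by finitely many rules of
order $1$ that start with a terminal. Hence, for fixed $\nu$ and $\delta$, the
trees $(y,y')^{\nu,\delta}$ and $y^\delta$ are given by terms over nonterminals of
order $1$. We use these terms freely in schemes of order $1$.
\end{remark}

\section{Recognising Trees of Lower Level}\label{sec:main}

We first treat systems without collapse, where the encoding can be applied
directly. The remaining subsections deal with the elimination of collapse.

\subsection{Systems without Collapse}

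\begin{theorem}\label{thm:level}
Let $n\ge2$. From a two-counter machine $M$ one can compute a safe scheme of
order $n$ whose tree is algebraic if $M$ rejects, and does not have level $n-1$
if $M$ accepts.
\end{theorem}
\begin{proof}
Take the reset system of Lemma~\ref{lem:machine}. Let $\tau_1=o\to o\to o$ and
$\tau_{i+1}=\tau_i\to\tau_i$. For $i\le n$ define $D_i$ of type $\tau_i$ by
\[
 D_1\,y\,t\to\tm l\,y\,t,\qquad
 D_2\,\varphi\,y\,t\to\varphi\,y\,(\varphi\,y\,t),\qquad
 D_i\,f\,f'\,\bar x\to f\,(f\,f')\,\bar x\quad(i\ge3).
\]
Let $\chi_k$ be the $k$-fold application of $D_n$ to $D_{n-1}$. Since $D_2$ doubles
the length of a list and each further $D_i$ composes its argument with itself,
\[
 \chi_k\,D_{n-2}\cdots D_1\,y\,(\Zero\,y\,y')=\Lambda_{E(k)}(y,y'),
 \qquad\text{where }E(k)=\exp_{n-1}(k).
\]
For every state $q$ we add a terminal $\tm t_q$ and the rule
\[
 A_q\,\chi\,\s\to\tm t_q\ \big(\chi\,D_{n-2}\cdots D_1\,y\,(\Zero\,y\,y')\big)\
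   \big(A_{q_\delta}\,\chi'\,\s^\delta\big)_{\delta\in\Delta_q},
\]
where $\chi'$ is $\chi$ for $q\in Q_1$ and $D_n\,\chi$ for $q\in Q_2$. The start term
is $A_{\qin}\,D_{n-1}\,\s_\varepsilon$. This scheme is safe and has order $n$. In
its tree $T$, every path $w$ determines a node $\alpha(w)$. If $w$ has depth $k$,
then the first subtree of this node is $\Lambda_{E(k)}(Y_w,Y'_w)$.

Assume that the system is tame. By Lemma~\ref{lem:flags}(2) and induction on the
depth of nodes, $A_q\,\chi_k\,(\nu,y,y)$ does not depend on $k$ and $\nu$. It equals
$A^\circ_q\,y$, where
\[
  A^\circ_q\,y\to\tm t_q\ \Lambda_0(y,y)\ (A^\circ_{q_\delta}\,y^\delta)_{\delta\in\Delta_q}.
\]
Only finitely many triples $(q,\nu,k)$ occur as state, ledger and depth of a valid
path. For each of them we take a nonterminal $A_{q,\nu,k}$ with parameters $y,y'$
that stands for $A_q\,\chi_k\,(\nu,y,y')$. In the rule for $A_q$, an enabled
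transition leads to another such nonterminal. A transition that is not enabled
leads to a call of $A^\circ_{q_\delta}$, by Lemma~\ref{lem:flags}(1). Hence $T$ is
algebraic by Remark~\ref{rem:bounded} and Lemma~\ref{lem:guarded}.

Assume that the system is wild. Let $X$ consist of all nodes
$\alpha(uv^j)\,1\,2^i\,1$, together with those nodes $\alpha(uv^j)\,1\,2^i$ whose
first subtree has a leaf $\tm b$ at an address in $\Pi$. This set is \MSO{}
definable. By Lemma~\ref{lem:periodic}, the subtree of $T_X$ at $\alpha(uv^j)\,1$ is
finite and has height $\exp_{n-1}(j|v|)$. Its root has depth $|u|+j|v|+1$. By
Theorem~\ref{thm:growth}, $T$ does not have level $n-1$.
\end{proof}

\subsection{A Scheme that Uses Collapse}

Growth does not separate unsafe from safe trees, so we now use the language $U$.
Its words are read during the second phase of the reset system. Every transition
acts as an opening bracket, and a closing bracket takes back the last transition.
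As in the scheme for Urzyczyn's language \cite{AMO}, each opening bracket creates
a closure that captures a tree. In our case this tree is a \emph{record} of the
stars read so far at the current depth.

We add a leaf $\tm e$ and a binary terminal $\tm g$. For $q\in Q_1$ we add a
terminal $\tm p_q$ of arity $|\Delta_q|$. For $q\in Q_2$ we add terminals $\tm r_q$
and $\tm t_q$ of arities $2+|\Delta_q|$ and $3+|\Delta_q|$. Below, $y$ and $y'$ are
the last two components of $\s$.

For $q\in Q_2$, the \emph{blank record} is defined by
\begin{equation}\label{eq:N}
  N_q\,\s\to\tm r_q\ (N_q\,\s)\ y\ (N_{q_\delta}\,\s^\delta)_{\delta\in\Delta_q}.
\end{equation}
There are two ways to update a record $x$. For $\gamma\in\Delta_q$ we abbreviate
\begin{align*}
  \str_q(\s,x)&=\tm r_q\ x\ y'\ (N_{q_\delta}\,\s^\delta)_{\delta\in\Delta_q},\\
  \ret_\gamma(\s,x,x')&=\tm r_q\ x\ y\ (x'_\delta)_{\delta\in\Delta_q},
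\end{align*}
where $x'_\gamma=x'$ and $x'_\delta=N_{q_\delta}\,\s^\delta$ for $\delta\neq\gamma$.
The first update notes a star by using $y'$ instead of $y$. The second one
attaches the record $x'$ of a pair of brackets that has just been closed. If
$y=y'$, then neither update changes blank records. This is the purpose of the
recursion in \eqref{eq:N}.

The remaining rules have parameters $\kappa$ of type $o\to o$ and $x,x',z$ of type
$o$. For $q\in Q_2$ and $\delta\in\Delta_q$ they are
\begin{align*}
  G_q\,\s\,\kappa\,x\,z\to{}&\tm t_q\ \ z\ \
     \big(G_q\,\s\,\kappa\,\str_q(\s,x)\,z\big)\ \ (\kappa\,x)\\
   &\qquad\big(G_{q_\delta}\,\s^\delta\,(K_\delta\,\s\,\kappa\,x\,z)\,
      (N_{q_\delta}\,\s^\delta)\,(\tm g\,x\,z)\big)_{\delta\in\Delta_q},\\
  K_\delta\,\s\,\kappa\,x\,z\,x'\to{}&G_q\,\s\,\kappa\,\ret_\delta(\s,x,x')\,z,\\
  \End\,x\to{}&\tm e,\\
  P_q\,\s\to{}&G_q\,\s\,\End\,(N_q\,\s)\,\tm e.
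\end{align*}
For $q\in Q_1$ we take
$P_q\,\s\to\tm p_q\,(P_{q_\delta}\,\s^\delta)_{\delta\in\Delta_q}$. The start term is
$P_{\qin}\,\s_\varepsilon$. This scheme has order $2$. It is unsafe because the
argument $K_\delta\,\s\,\kappa\,x\,z$ contains ground parameters. From now on, $T$
denotes its tree.

The following notation describes the subtrees of $T$ in the second phase. Let
$\s_0$ be a status and $q_0\in Q_2$. Let $\delta_1,\dots,\delta_j$ be consecutive
transitions through the states $q_0,\dots,q_j$, and let $x_0,\dots,x_j$ be trees.
Set $\kappa_0=\End$, $z_0=\tm e$ and
\[
  \s_i=\s_{i-1}^{\delta_i},\qquad
  \kappa_i=K_{\delta_i}\,\s_{i-1}\,\kappa_{i-1}\,x_{i-1}\,z_{i-1},\qquad
  z_i=\tm g\,x_{i-1}\,z_{i-1}.
\]
Suppressing $q_0$ and $\s_0$, we write
\[
  F_{\delta_1\cdots\delta_j}(x_0,\dots,x_j)=G_{q_j}\,\s_j\,\kappa_j\,x_j\,z_j.
\]

\begin{lemma}\label{lem:children}
The root of $F_{\delta_1\cdots\delta_j}(x_0,\dots,x_j)$ is labelled $\tm t_{q_j}$.
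Its subtrees are, in this order,
\begin{enumerate}
\item $z_j$;
\item $F_{\delta_1\cdots\delta_j}(x_0,\dots,x_{j-1},\str_{q_j}(\s_j,x_j))$;
\item $\tm e$ if $j=0$, and
  $F_{\delta_1\cdots\delta_{j-1}}(x_0,\dots,x_{j-2},\ret_{\delta_j}(\s_{j-1},x_{j-1},x_j))$
  otherwise;
\item $F_{\delta_1\cdots\delta_j\delta}(x_0,\dots,x_j,N_{q_\delta}\,\s_j^\delta)$ for
  each $\delta\in\Delta_{q_j}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply the rules for $G$, $K$ and $\End$, and note that $\kappa_i$ and $z_i$ do not
depend on $x_i,\dots,x_j$.
\end{proof}

\subsection{The Tame Case}

We first show that $T$ is algebraic after an error, although arbitrarily many
closures may still be created. For $q\in Q_2$ define nonterminals of order $1$ by
\begin{align*}
  N^\circ_q\,y&\to\tm r_q\ (N^\circ_q\,y)\ y\
      (N^\circ_{q_\delta}\,y^\delta)_{\delta\in\Delta_q},\\
  G^\circ_q\,y\,t\,z&\to\tm t_q\ z\ (G^\circ_q\,y\,t\,z)\ t\
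      \big(G^\circ_{q_\delta}\,y^\delta\,(G^\circ_q\,y\,t\,z)\,
      (\tm g\,(N^\circ_q\,y)\,z)\big)_{\delta\in\Delta_q}.
\end{align*}
For $q\in Q_2$, let $P^\circ_q\,y$ abbreviate $G^\circ_q\,y\,\tm e\,\tm e$. For
$q\in Q_1$, let
$P^\circ_q\,y\to\tm p_q\,(P^\circ_{q_\delta}\,y^\delta)_{\delta\in\Delta_q}$.

\begin{lemma}\label{lem:dead}
For every status of the form $\s=(\nu,y,y)$ and all $\kappa$ and $z$,
\[
  N_q\,\s=N^\circ_q\,y,\qquad
  G_q\,\s\,\kappa\,(N_q\,\s)\,z=G^\circ_q\,y\,(\kappa\,(N_q\,\s))\,z,\qquad
  P_q\,\s=P^\circ_q\,y.
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:flags}(2), $\s^\delta=(\nu^\delta,y^\delta,y^\delta)$ has the same
form as $\s$. The first equation follows by induction on the depth of nodes.

For the second equation, let $x=N_q\,\s$ and $t=\kappa\,x$. Let $L$ and $R$ denote
its two sides. Since $y=y'$, rule \eqref{eq:N} gives
\[
  \str_q(\s,x)=x\qquad\text{and}\qquad\ret_\delta(\s,x,N_{q_\delta}\,\s^\delta)=x.
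\]
Thus the first three subtrees of $L$ are $z,L,t$, and those of $R$ are $z,R,t$.
Moreover, $\kappa'=K_\delta\,\s\,\kappa\,x\,z$ satisfies
$\kappa'(N_{q_\delta}\,\s^\delta)=L$.

We show by induction on $d$, for all $q,\nu,y,\kappa,z$ at once, that $L$ and $R$
agree on all nodes of depth less than $d$. Assume this for $d$. The subtree of $L$
for $\delta$ is
$G_{q_\delta}\,\s^\delta\,\kappa'\,(N_{q_\delta}\,\s^\delta)\,(\tm g\,x\,z)$. By the
induction hypothesis, it agrees up to this depth with
$G^\circ_{q_\delta}\,y^\delta\,L\,(\tm g\,x\,z)$. The function $G^\circ_{q_\delta}$
substitutes its arguments into a fixed tree, so we may replace $L$ by $R$ without
changing nodes of depth less than $d$. The result is the subtree of $R$ for
$\delta$. The roots agree as well, which proves the claim for $d+1$.

For $q\in Q_2$, the third equation is a special case of the second. For $q\in Q_1$
it follows by another induction on the depth.
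\end{proof}

Before the first error, a tame system allows only a bounded number of closures.
Their records can therefore be kept in ground parameters.

\begin{lemma}\label{lem:tame}
If the reset system is tame, then $T$ is algebraic.
\end{lemma}
\begin{proof}
Let $V$ be the set of pairs $(q,\nu)$ reached by valid paths. Let $W$ be the set
of tuples $(q_0,\nu,\delta_1\cdots\delta_j)$ for which some path $u$ of depth $0$
ends in $q_0\in Q_2$ with ledger $\nu$ and $u\delta_1\cdots\delta_j$ is valid. Both
sets are finite. We take the nonterminals $N^\circ_q,G^\circ_q,P^\circ_q$ and those
of Remark~\ref{rem:bounded} for the ledgers in $V$. We add one nonterminal of
order $1$ for each of the following functions:
\begin{itemize}
\item $(y,y')\mapsto N_q(\nu,y,y')$ for $(q,\nu)\in V$ with $q\in Q_2$;
\item $(y,y')\mapsto P_q(\nu,y,y')$ for $(q,\nu)\in V$ with $q\in Q_1$;
\item $(y,y',x_0,\dots,x_j)\mapsto F_{\delta_1\cdots\delta_j}(x_0,\dots,x_j)$ with
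  $\s_0=(\nu,y,y')$, for $(q_0,\nu,\delta_1\cdots\delta_j)\in W$.
\end{itemize}
Each of these functions has a fixed terminal at the root. We show that the
subtrees of the root are given by terms over the new nonterminals.

Let $(q,\nu)\in V$, $\s=(\nu,y,y')$ and $\delta\in\Delta_q$. The two trees in
$\s^\delta$ are given by such terms. If $\delta$ is enabled, then
$(q_\delta,\nu^\delta)\in V$. In this case $N_{q_\delta}\,\s^\delta$ and
$P_{q_\delta}\,\s^\delta$, whenever needed, are calls of new nonterminals. Here we
use $F_\varepsilon(N_{q_\delta}\,\s^\delta)$ for $P_{q_\delta}\,\s^\delta$ if $\delta$
leads from $Q_1$ to $Q_2$. If $\delta$ is not enabled, then
$\s^\delta=(\nu^\delta,\hat y,\hat y)$ for a tree $\hat y$ by
Lemma~\ref{lem:flags}(1). Lemma~\ref{lem:dead} then yields the terms
$N^\circ_{q_\delta}\,\hat y$ and $P^\circ_{q_\delta}\,\hat y$. This settles the first
two kinds of functions. It also shows that $\str$ and $\ret$ are expressible.

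For the third kind we use Lemma~\ref{lem:children}. The trees in $\s_0,\dots,\s_j$
and the tree $z_j$ are given by terms in $y,y',x_0,\dots,x_j$. Items (1)--(3) have
the required form, and so has item (4) if $\delta$ is enabled in the ledger of
$\s_j$. Otherwise, $\s_j^\delta$ contains two equal trees $\hat y$. By
Lemma~\ref{lem:dead} and the rule for $K_\delta$, the subtree in (4) is then
\[
  G^\circ_{q_\delta}\ \hat y\ \
  F_{\delta_1\cdots\delta_j}\big(x_0,\dots,x_{j-1},
     \ret_\delta(\s_j,x_j,N^\circ_{q_\delta}\,\hat y)\big)\ \ (\tm g\,x_j\,z_j),
\]
which has the required form as well.

We obtain a finite scheme of order $1$. Its right-hand sides start with
terminals, and our functions satisfy its rules. By Lemma~\ref{lem:guarded}, it
generates $P_{\qin}\,\s_\varepsilon=T$.
\end{proof}

\subsection{The Wild Case}

\begin{lemma}\label{lem:wild}
If the reset system is wild, then $T$ is not in the Caucal hierarchy.
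\end{lemma}
\begin{proof}
We use $\delta_j$, $w_j$ and $\Pi$ as in Lemma~\ref{lem:periodic}. Let $q_j$ be the
last state of $w_j$ and let $\s_j=\s_{w_j}$. We interpret in $T$ a deterministic
graph that accepts $U$.

\emph{Records.} We define records of rank $j$ and their weights inductively. The
tree $N_{q_j}\,\s_j$ is a record of rank $j$ and weight $0$. If $x$ is a record of
rank $j$, then so is $\str_{q_j}(\s_j,x)$, and its weight is larger by one. If,
moreover, $x'$ is a record of rank $j+1$, then $\ret_{\delta_{j+1}}(\s_j,x,x')$ is a
record of rank $j$. Its weight is the sum of the weights of $x$ and $x'$.

Call the root of a record of rank $j$ a \emph{main node} of rank $j$. If $p$ is a
main node of rank $i$, then its first child is a main node of rank $i$, and its
child for $\delta_{i+1}$ is a main node of rank $i+1$. The second subtree of a main
node of rank $i$ is $Y_{w_i}$ or $Y'_{w_i}$. In the latter case we call the node
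\emph{marked}. A blank record has no marked node. By induction, the number of
marked nodes of a record equals its weight.

\emph{Input nodes.} Let $p(\varepsilon)$ be the node of $T$ reached by following $u$
through the nodes $\tm p_q$. Its subtree is $F_\varepsilon(N_{q_0}\,\s_0)$. Consider
a word $\omega\in\{[,],\star\}^*$ in which no prefix has more closing than opening
brackets. It factorises uniquely as
\[
  \omega=\omega_0\,[\,\omega_1\,[\,\cdots[\,\omega_j
\]
with well-bracketed words $\omega_i$. Let $p(\omega\star)$ and $p(\omega])$ be the
second and the third child of $p(\omega)$. Let $p(\omega[)$ be its child for
$\delta_{j+1}$. If $j=0$, then $p(\omega])$ is a leaf $\tm e$, which we call a
\emph{sink}. All other nodes $p(\omega)$ are called \emph{input nodes}.

By Lemma~\ref{lem:children} and induction on $\omega$, the subtree at $p(\omega)$ is
$F_{\delta_1\cdots\delta_j}(x_0,\dots,x_j)$, where $x_i$ is a record of rank $i$
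whose weight is the number of stars in $\omega_i$. So the first subtree of
$p(\omega)$ is
\[
  z_j=\tm g\,x_{j-1}\,(\tm g\,x_{j-2}\,(\cdots(\tm g\,x_0\,\tm e)\cdots)).
\]
The records in this subtree contain exactly $\stars(\omega)$ marked nodes. We say
that these nodes \emph{belong to} $p(\omega)$. No marked node belongs to two input
nodes.

\emph{Definability.} The transition $\delta_{j+1}$ depends only on $j$ modulo $|v|$.
A finite automaton that reads an address can keep track of this residue. It does
so along the input nodes, then along the list $z_j$, where the rank decreases by
one with each entry, and finally along the main nodes of a record. Hence input
nodes, sinks, main nodes and the three successor maps on input nodes are \MSO{}
definable. By Lemma~\ref{lem:periodic}, a main node is marked if and only if its
second subtree has a leaf $\tm b$ at an address in the regular language $\Pi$.
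Thus the marked nodes and the relation ``belongs to'' are definable, too.

\emph{The graph.} Its vertices are the input nodes, the sinks, the marked nodes,
and the root of $T$, which serves as the final vertex. For $\sigma\in\{[,],\star\}$,
an input node $p(\omega)$ has a $\sigma$-edge to $p(\omega\sigma)$, and each sink has
a $\sigma$-loop. From each input node, a path of $\sharp$-edges runs through the
marked nodes that belong to it, in lexicographic order, and then to the final
vertex. Each sink has a $\sharp$-edge to the final vertex. This graph is
deterministic and \MSO{} interpretable in $T$. The words that lead from
$p(\varepsilon)$ to the final vertex are exactly those of $U$, and the final vertex
is the only one without outgoing edges.

If $T$ were in the Caucal hierarchy, then so would be the unfolding of this graph
from $p(\varepsilon)$. By Theorem~\ref{thm:equi}, a deterministic higher-order
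pushdown system without collapse would generate the unfolding. An automaton that
simulates this system along the branch named by its input, and accepts at the
leaves, would accept $U$. This contradicts Theorem~\ref{thm:parys}.
\end{proof}

\subsection{Undecidability Results}

Lemmas~\ref{lem:machine}, \ref{lem:tame} and \ref{lem:wild}, together with
Theorem~\ref{thm:equi}, yield our main result.

\begin{theorem}\label{thm:main}
From a two-counter machine $M$ one can compute a recursion scheme of order $2$,
and hence a deterministic collapsible pushdown system of level $2$, whose tree is
algebraic if $M$ rejects and lies outside the Caucal hierarchy if $M$ accepts.

Consequently, let $\mathcal C$ be any class of safe trees that contains all
algebraic trees. Then it is undecidable whether a given tree of level $2$ belongs
to $\mathcal C$.
\end{theorem}

\begin{corollary}\label{cor:trees}
The following problems are undecidable.
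\begin{enumerate}
\item Given a scheme of order $2$, is its tree generated by a safe scheme?
\item For fixed $m\ge1$: given a scheme of order $2$, is its tree generated by a
  safe scheme of order at most $m$?
\item For fixed $1\le m<n$: given a safe scheme of order $n$, is its tree generated
  by a scheme of order at most $m$? Is it generated by a safe one?
\end{enumerate}
\end{corollary}
\begin{proof}
The first two items follow from Theorem~\ref{thm:main}, and the third one from
Theorem~\ref{thm:level}.
\end{proof}

The results carry over to word languages. The \emph{branch language} of a tree
consists of all addresses, each followed by the label of its node.

\begin{corollary}\label{cor:words}
\leavevmode
\begin{enumerate}
\item It is undecidable whether the language of a deterministic collapsible
  pushdown automaton of level $2$ is accepted by some deterministic higher-order
  pushdown automaton without collapse.
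\item It is undecidable whether the language of a deterministic pushdown automaton
  of level $2$ without collapse is context-free. The same holds for deterministic
  context-freeness.
\end{enumerate}
\end{corollary}
\begin{proof}
A system that generates a tree is easily turned into a deterministic automaton of
the same kind for its branch language. In particular, algebraic trees have
deterministic context-free branch languages. Conversely, assume that a
deterministic higher-order pushdown automaton without collapse accepts the branch
language of a tree. Its $\varepsilon$-closure lies in the Caucal hierarchy
\cite{CW}, and the tree is \MSO{} interpretable in the unfolding of this graph.
Hence Theorem~\ref{thm:main} implies (1).

For (2), take the tree of Theorem~\ref{thm:level} with $n=2$. It suffices to show
that its branch language is not context-free in the wild case. The word $\rho(v)$
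from the proof of Lemma~\ref{lem:periodic} is nonempty, because $v$ contains a
decrement. By Lemma~\ref{lem:flags}(3), the word
\[
  \alpha(uv^j)\,1\,2^i\,1\,\rho(v)^k\,\pi(u)\,\tm b
\]
is in the branch language if and only if $k=j$ and $i\ge2^{j|v|}$. A rational
transduction therefore maps the branch language to
$\{a^jb^ic^j:i\ge2^{j|v|}\}$. This language is not context-free: for large $j$ and
$i=2^{j|v|}$, pumping down either destroys the equality of the outer blocks or
makes the middle block too short.
\end{proof}

\section{Conclusion}

Although the first-order theories of collapsible pushdown graphs of level $2$ and
the monadic theories of their unfoldings are decidable, the position of such an
unfolding in the hierarchy cannot be computed. One can decide neither whether
collapse is needed nor whether the second level is needed. Together with
Theorem~\ref{thm:level}, this settles the membership problem for every pair of
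levels $1\le m<n$, in both hierarchies.

Two questions about level $2$ are not answered by our method. The first is
whether one can decide that a tree of level $2$ is regular. Our trees are not
regular even in the tame case, because the encoding retains the whole history of
a path. The second is whether equality of two given trees of level $2$ is
decidable. In our reduction, the equivalent scheme of order $1$ depends on the
running time of the counter machine, so it cannot be supplied as part of the input.

\begin{thebibliography}{99}
\small

\bibitem{AMO} K. Aehlig, J. G. de Miranda, and C.-H. L. Ong.
Safety is not a restriction at level 2 for string languages.
In \emph{FoSSaCS}, 2005.

\bibitem{BDSW} M. Benedikt, T. Duff, A. Sharad, and J. Worrell.
Polynomial automata: zeroness and applications. In \emph{LICS}, 2017.

\bibitem{Broadbent} C. H. Broadbent.
The limits of decidability for first order logic on CPDA graphs.
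In \emph{STACS}, 2012.

\bibitem{BCOS} C. H. Broadbent, A. Carayol, C.-H. L. Ong, and O. Serre.
Recursion schemes and logical reflection. In \emph{LICS}, 2010.

\bibitem{BG} C. H. Broadbent and S. G\"oller.
On bisimilarity of higher-order pushdown automata: undecidability at order two.
In \emph{FSTTCS}, 2012.

\bibitem{CW} A. Carayol and S. W\"ohrle.
The Caucal hierarchy of infinite graphs in terms of logic and higher-order
pushdown automata. In \emph{FSTTCS}, 2003.

\bibitem{Caucal} D. Caucal.
On infinite terms having a decidable monadic theory. In \emph{MFCS}, 2002.

\bibitem{DFS} C. Dufourd, A. Finkel, and Ph. Schnoebelen.
Reset nets between decidability and undecidability. In \emph{ICALP}, 1998.

\bibitem{HMOS} M. Hague, A. S. Murawski, C.-H. L. Ong, and O. Serre.
Collapsible pushdown automata and recursion schemes. In \emph{LICS}, 2008.

\bibitem{Kartzow} A. Kartzow.
Collapsible pushdown graphs of level 2 are tree-automatic.
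In \emph{STACS}, 2010. Full version: \emph{Logical Methods in Computer Science}
9(1), 2013.

\bibitem{KP} A. Kartzow and P. Parys.
Strictness of the collapsible pushdown hierarchy. In \emph{MFCS}, 2012.
arXiv:1201.3250.

\bibitem{KNU} T. Knapik, D. Niwi\'nski, and P. Urzyczyn.
Higher-order pushdown trees are easy. In \emph{FoSSaCS}, 2002.

\bibitem{Maslov} A. N. Maslov.
Multilevel stack automata. \emph{Problems of Information Transmission} 12, 1976.

\bibitem{Mayr} R. Mayr.
Undecidable problems in unreliable computations.
\emph{Theoretical Computer Science} 297, 2003.

\bibitem{Minsky} M. L. Minsky.
\emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.

\bibitem{Ong} C.-H. L. Ong.
On model-checking trees generated by higher-order recursion schemes.
In \emph{LICS}, 2006.

\bibitem{Parys} P. Parys.
On the significance of the collapse operation. In \emph{LICS}, 2012.
Full version: On the expressive power of higher-order pushdown systems.
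\emph{Logical Methods in Computer Science} 16(3), 2020.

\bibitem{Senizergues} G. S\'enizergues.
$L(A)=L(B)$? Decidability results from complete formal systems.
\emph{Theoretical Computer Science} 251, 2001.

\bibitem{Stearns} R. E. Stearns.
A regularity test for pushdown machines. \emph{Information and Control} 11, 1967.

\bibitem{Valiant} L. G. Valiant.
Regularity and related problems for deterministic pushdown automata.
\emph{Journal of the ACM} 22, 1975.

\bibitem{XS} M. Xiao and Y. Sun.
Tree equivalence of higher-order recursion schemes is undecidable.
arXiv:2610.39678, 2026.

\end{thebibliography}
\end{document}
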